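\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Hankel-total positivity and grammars]{Hankel-total positivity, context-free grammars\\ and Stirling permutation codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of polynomials is coefficientwise Hankel-totally positive if all minors of its Hankel matrix have nonnegative coefficients. This property is usually obtained from a continued fraction or a totally positive production matrix. We give a method that needs neither. First, we show that a sequence of binomial type has the property if and only if its linear coefficients form a Stieltjes moment sequence. Next, we determine the context-free grammars with nonnegative coefficients that always produce Stieltjes moment sequences. It follows that the conjecture of Salas and Sokal on the Graham--Knuth--Patashnik recurrence holds at all nonnegative real values of the variables, and coefficientwise in two of them. Finally, we find exactly when the seventeen-variable Stirling permutation polynomials of Ma, Qi, Yeh and Yeh form a Stieltjes moment sequence.
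\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $[n]=\{1,2,\ldots,n\}$. For a real polynomial $f$ in the variables $q=(q_1,\ldots,q_s)$, we write $f\geqslant_q0$ if $f$ has no negative coefficient. A real sequence $(c_n)_{n\geqslant0}$ is a {\it Stieltjes moment sequence} if $c_n=\int y^n\,\dd\mu(y)$ for a positive measure $\mu$ on $[0,\infty)$, possibly zero. By the theorems of Stieltjes and Gantmacher--Krein~\cite{GK37}, this is equivalent to each of the following conditions:
\begin{itemize}
\item the matrices $(c_{i+j})_{i,j\geqslant0}$ and $(c_{i+j+1})_{i,j\geqslant0}$ are positive semidefinite;
\item every minor of the Hankel matrix $(c_{i+j})_{i,j\geqslant0}$ is nonnegative.
\end{itemize}
A sequence $(P_n(q))_{n\geqslant0}$ of polynomials is {\it coefficientwise Hankel-totally positive} in $q$ if every minor of $(P_{i+j}(q))_{i,j\geqslant0}$ is $\geqslant_q0$. For minors of order two, this is strong $q$-log-convexity. Such a sequence gives a Stieltjes moment sequence at every nonnegative value of $q$. The converse is false in general: for $P_n=1+q^n$ we have $P_0P_2-P_1^2=(1-q)^2$.

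The Bell, Eulerian and second-order Eulerian polynomials are coefficientwise Hankel-totally positive, and so are many of their refinements, see~\cite{PSZ23,Sokal23,WZ16,XZ26,Zhu21}. The proofs use continued fractions, branched continued fractions or totally positive production matrices.

A sequence of {\it binomial type} is given by
\begin{equation}\label{binomial}
\sum_{n\geqslant0}P_n(q)\frac{z^n}{n!}=\ee^{qA(z)},\qquad A(z)=\sum_{n\geqslant1}a_n\frac{z^n}{n!},
\end{equation}
where the $a_n$ are real. Thus $P_n(q)$ enumerates the set partitions of $[n]$, with weight $qa_k$ for each block of size $k$. For these sequences, production matrices give the following result of P\'etr\'eolle--Sokal, whose full version also allows the $\varphi_k$ to be polynomials.

\begin{proposition}[\cite{PS21}]\label{PS}
Suppose that $A'=\varphi(A)$, where $\varphi(u)=\sum_{k\geqslant0}\varphi_ku^k$ and all minors of the Toeplitz matrix $(\varphi_{i-j})_{i,j\geqslant0}$ are nonnegative. Then $(P_n(q))_{n\geqslant0}$ is coefficientwise Hankel-totally positive.
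\end{proposition}

The hypothesis is restrictive. For example, $a_n=(n+1)!/2$ leads to $\varphi(u)=(1+2u)^{3/2}$, which has negative coefficients. This raises the following problem.

\begin{problem}\label{prob}
Which sequences of binomial type are coefficientwise Hankel-totally positive?
\end{problem}

Our main result answers Problem~\ref{prob} completely.

\begin{theorem}\label{main}
Let $P_n(q)$ be defined by~\eqref{binomial}. The following are equivalent:
\begin{itemize}
\item[$(i)$] $(P_n(q))_{n\geqslant0}$ is coefficientwise Hankel-totally positive in $q$;
\item[$(ii)$] $(P_n(q))_{n\geqslant0}$ is a Stieltjes moment sequence for every real $q\geqslant0$;
\item[$(iii)$] $(a_{n+1})_{n\geqslant0}$ is a Stieltjes moment sequence.
\end{itemize}
\end{theorem}

The equivalence of $(ii)$ and $(iii)$ is a moment version of the L\'evy--Khintchine formula for subordinators, see~\cite{SSV12}. The new assertion is that they imply $(i)$. As an illustration, we have
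\[
P_2P_4-P_3^2=(a_2a_4-a_3^2)q^2+(a_1^2a_4-2a_1a_2a_3+3a_2^3)q^3+2a_1^3a_3q^4+a_1^4a_2q^5.
\]
If $a_{n+1}=\int y^n\,\dd m(y)$, then the coefficient of $q^3$ equals $\int y(a_1y-a_2)^2\,\dd m(y)+2a_2^3$. We shall express every coefficient of every minor by integrals of squares, and Theorem~\ref{sheffer} does this for Sheffer sequences in several variables.

Many Eulerian-type polynomials come from the {\it context-free grammars} of Chen~\cite{Chen93}. In this paper a grammar $G$ assigns to each letter $x_i$ a polynomial $G(x_i)\in\R[x_1,\ldots,x_\ell]$, and $D_G$ is the derivation with $D_G(x_i)=G(x_i)$. For example, the grammar $\{x_i\rightarrow x_1x_2x_3:i\in[3]\}$ generates the trivariate second-order Eulerian polynomials of Dumont~\cite{Dumont80}. Our second result recognizes Hankel-total positivity from the rules alone.

\begin{theorem}\label{grammar}
Let $G$ be a grammar in which every $G(x_i)$ has nonnegative coefficients. Let $f,f_0,\ldots,f_s$ range over the polynomials in $x_1,\ldots,x_\ell$ with nonnegative coefficients. The following are equivalent:
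\begin{itemize}
\item[$(i)$] $x_i$ divides $G(x_i)$ for every $i\in[\ell]$;
\item[$(ii)$] for every $f$ and all nonnegative values of the letters, $(D_G^nf)_{n\geqslant0}$ is a Stieltjes moment sequence;
\item[$(iii)$] for all $f_0,\ldots,f_s$, if $G'$ is obtained from $G$ by adding a letter $w$ with the rule $w\rightarrow w(q_1f_1+\cdots+q_sf_s)$, then for all nonnegative values of the letters the sequence $(D_{G'}^n(wf_0))_{n\geqslant0}$ is coefficientwise Hankel-totally positive in $q_1,\ldots,q_s$.
\end{itemize}
\end{theorem}

Consider now the recurrence of Graham--Knuth--Patashnik~\cite[Problem~6.94]{GKP94}:
\begin{equation}\label{GKP}
T(n,k)=(\alpha n+\beta k+\gamma)T(n-1,k)+(\alpha'n+\beta'k+\gamma')T(n-1,k-1),
\end{equation}
with $T(0,0)=1$ and $T(0,k)=0$ for $k\neq0$. Put $T_n(x)=\sum_kT(n,k)x^k$. Salas--Sokal~\cite{SS21} conjectured that $(T_n(x))_{n\geqslant0}$ is coefficientwise Hankel-totally positive in all seven variables. For general parameters, the earlier results known to us concern minors of order two~\cite{CWY11}. Minors of all orders have been treated in subfamilies with a continued fraction or a totally positive production matrix~\cite{SS21,Zhu21}.

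\begin{theorem}\label{thmGKP}
Let $\alpha,\ \alpha+\beta,\ \alpha',\ \alpha'+\beta'$ be nonnegative real numbers, and regard $q_1=\alpha+\gamma$ and $q_2=\alpha'+\beta'+\gamma'$ as variables. For every real $x\geqslant0$, the sequence $(T_n(x))_{n\geqslant0}$ is coefficientwise Hankel-totally positive in $q_1,q_2$. If $\alpha'=\beta'=0$, then it is coefficientwise Hankel-totally positive in $x,q_1,q_2$ jointly.
\end{theorem}

In particular, all the minors in the Salas--Sokal conjecture are nonnegative at all nonnegative real values of the seven variables, and they are coefficientwise nonnegative in $\gamma$ and $\gamma'$. We do not prove the full conjecture, which also asks for positivity in the other five variables. Theorem~\ref{thmGKP} allows some negative values of $\beta'$, so it includes the recurrences of the Eulerian numbers of types $A$ and $B$ and of the second-order Eulerian numbers.

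Recently, Ma--Qi--Yeh--Yeh~\cite{MQYY24} showed that the joint distribution of seventeen statistics on Stirling permutations is governed by one grammar with three rules, which extends a grammar of Chen--Fu~\cite{CF22}. That grammar does not satisfy condition $(i)$ of Theorem~\ref{grammar}. In Theorem~\ref{seventeen} we determine exactly when its polynomials form a Stieltjes moment sequence.

The paper has three further sections. Section~\ref{sec2} develops the method and proves Theorem~\ref{main}. Section~\ref{sec3} deduces Theorems~\ref{grammar} and~\ref{thmGKP}, and treats a conjecture of Sokal on forests. Section~\ref{sec4} is devoted to Stirling permutation codes.

\section{Hankel minors and harmonic polynomials}\label{sec2}

\subsection{Notation and preliminary results}

Fix $r\geqslant1$. Let $X=(X_1,\ldots,X_r)$ and $\partial_i=\partial/\partial X_i$. For $i\in[r]$ and $y\geqslant0$, define two operators on $\R[X]$ by
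\[
\nabla_{i,y}=\sum_{k\geqslant1}\frac{y^{k-1}}{k!}\partial_i^k,\qquad \tau_{i,y}=1+y\nabla_{i,y}.
\]
By Taylor's formula, $\tau_{i,y}$ replaces $X_i$ by $X_i+y$. We have the product rule
\begin{equation}\label{product}
\nabla_{i,y}(fg)=f\,\nabla_{i,y}g+(\nabla_{i,y}f)(\tau_{i,y}g).
\end{equation}
For $y>0$ this holds because $\tau_{i,y}$ is multiplicative, and for $y=0$ it is the Leibniz rule.

A polynomial $H\in\R[X]$ is {\it harmonic} if $(\partial_1^k+\cdots+\partial_r^k)H=0$ for all $k\geqslant1$. These are the harmonic polynomials of the symmetric group~\cite{Steinberg64}. Let $\Delta=\prod_{i<j}(X_j-X_i)$.

\begin{lemma}\label{harmonic}
The polynomial $\Delta$ is harmonic. If $H$ is harmonic, then so are $\nabla_{i,y}H$ and $\tau_{i,y}H$. If $g$ has nonnegative coefficients, then so does $\nabla_{i,y}g$.
\end{lemma}

\begin{proof}
The polynomial $(\partial_1^k+\cdots+\partial_r^k)\Delta$ is alternating and has smaller degree than $\Delta$, so it vanishes. Differential operators with constant coefficients commute, which gives the second assertion. The third follows from $y\geqslant0$.
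\end{proof}

We call $A(z)=\sum_{n\geqslant1}a_nz^n/n!$ {\it admissible} if $a_{n+1}=\int y^n\,\dd m(y)$ for all $n\geqslant0$, where $m$ is a positive measure on $[0,\infty)$. To such a series we attach the operator
\begin{equation}\label{LA}
L_A=\sum_{i=1}^rA(\partial_i)=\sum_{i=1}^r\int\nabla_{i,y}\,\dd m(y).
\end{equation}
It lowers degrees and annihilates every harmonic polynomial. Every integrand below is a polynomial in $y$, and $m$ has finite moments. Hence the integrals converge and commute with linear operators on $\R[X]$.

The next identity is the heart of the paper. It uses the harmonicity of $\Delta$ in the way familiar from noncolliding random walks~\cite{KOR02}. Its two terms are polynomial counterparts of the variance formula and the Mecke formula for Poisson processes~\cite{LP18}.

\begin{lemma}\label{key}
Let $A$ be admissible, let $H$ be harmonic and let $g\in\R[X]$. Then
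\begin{equation}\label{keyeq}
L_A(gH^2)=\sum_{i=1}^r\int\Bigl(yg\,(\nabla_{i,y}H)^2+(\nabla_{i,y}g)\,(\tau_{i,y}H)^2\Bigr)\,\dd m(y).
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla=\nabla_{i,y}$ and $\tau=\tau_{i,y}$. By~\eqref{product}, we have $\nabla(H^2)=2H\nabla H+y(\nabla H)^2$. A second use of~\eqref{product} gives
\[
\nabla(gH^2)=2gH\,\nabla H+yg\,(\nabla H)^2+(\nabla g)(\tau H)^2.
\]
Sum over $i$ and integrate against $m$. The first term contributes $2gH\,L_AH=0$.
\end{proof}

\begin{proposition}\label{cone}
Let $A_1,\ldots,A_k$ be admissible, not necessarily distinct. If $g$ has nonnegative coefficients and $H$ is harmonic, then $L_{A_1}\cdots L_{A_k}(gH^2)$ is nonnegative on $[0,\infty)^r$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $g$ and $H$ at once. The case $k=0$ is clear. For $k\geqslant1$, expand $L_{A_k}(gH^2)$ by~\eqref{keyeq}. By Lemma~\ref{harmonic}, for each $i$ and each $y\geqslant0$ both terms of the integrand have the form $\widetilde g\widetilde H^2$, where $\widetilde g$ has nonnegative coefficients and $\widetilde H$ is harmonic. Apply $L_{A_1}\cdots L_{A_{k-1}}$ under the integral sign and use the induction hypothesis.
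\end{proof}

\subsection{Sheffer sequences in several variables}

\begin{theorem}\label{sheffer}
Let $(b_n)_{n\geqslant0}$ be a Stieltjes moment sequence and let $A_1,\ldots,A_s$ be admissible. Define $P_n=P_n(q_1,\ldots,q_s)$ by
\[
\sum_{n\geqslant0}P_n\frac{z^n}{n!}=\Bigl(\sum_{n\geqslant0}b_n\frac{z^n}{n!}\Bigr)\exp\bigl(q_1A_1(z)+\cdots+q_sA_s(z)\bigr).
\]
Let $E:\R[X]\rightarrow\R[q]$ be the linear map with $E(X_1^{n_1}\cdots X_r^{n_r})=P_{n_1}\cdots P_{n_r}$. Then $E(gH^2)\geqslant_q0$ whenever $g$ has nonnegative coefficients and $H$ is harmonic. Moreover, $(P_n)_{n\geqslant0}$ is coefficientwise Hankel-totally positive in $q_1,\ldots,q_s$.
\end{theorem}

\begin{proof}
Write $b_n=\int y^n\,\dd\mu(y)$. As formal power series in $z$, we have
\[
\exp\Bigl(\sum_jq_jA_j(\partial_i)\Bigr)\ee^{zX_i}=\exp\Bigl(\sum_jq_jA_j(z)\Bigr)\ee^{zX_i}.
\]
Take the coefficient of $z^n/n!$ and integrate against $\mu$. This gives
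\[
P_n=\int\exp\Bigl(\sum_jq_jA_j(\partial_i)\Bigr)X_i^n\,\dd\mu(X_i).
\]
Multiplying $r$ such formulas, one for each $i$, and using~\eqref{LA}, we obtain
\begin{equation}\label{expansion}
E(f)=\sum_{k_1,\ldots,k_s\geqslant0}\frac{q_1^{k_1}\cdots q_s^{k_s}}{k_1!\cdots k_s!}\int_{[0,\infty)^r}L_{A_1}^{k_1}\cdots L_{A_s}^{k_s}f\;\dd\mu^{\otimes r}
\end{equation}
for every monomial $f$, and hence for every $f\in\R[X]$. The sum is finite, since the operators lower degrees. If $f=gH^2$, then every integrand in~\eqref{expansion} is nonnegative by Proposition~\ref{cone}. This proves the first assertion.

Now let $0\leqslant i_1<\cdots<i_r$ and $0\leqslant j_1<\cdots<j_r$. Expanding both determinants, we find that
\[
E\Bigl(\det\bigl(X_c^{i_a}\bigr)_{a,c}\det\bigl(X_c^{j_b}\bigr)_{b,c}\Bigr)
=\sum_{\sigma,\pi}\sgn(\sigma\pi)\prod_{c=1}^rP_{i_{\sigma(c)}+j_{\pi(c)}}
=r!\det\bigl(P_{i_a+j_b}\bigr)_{a,b},
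\]
where $\sigma$ and $\pi$ run over the permutations of $[r]$. By the bialternant formula, the two determinants on the left equal $\Delta s_\lambda$ and $\Delta s_\nu$ for Schur polynomials $s_\lambda$ and $s_\nu$. Schur polynomials have nonnegative coefficients. Therefore
\[
\det\bigl(P_{i_a+j_b}\bigr)_{a,b}=\frac1{r!}E(s_\lambda s_\nu\Delta^2)\geqslant_q0.\qedhere
\]
\end{proof}

The first assertion gives more than the Hankel minors. For instance, the choice $r=2$, $g=X_1^kX_2^n$ and $H=X_2-X_1$ shows that
\[
P_{k+2}P_n-2P_{k+1}P_{n+1}+P_kP_{n+2}\geqslant_q0\qquad\text{for all $k,n\geqslant0$}.
\]

\subsection{Proof of Theorem~\ref{main}}

The implication $(iii)\Rightarrow(i)$ is Theorem~\ref{sheffer} with $s=1$ and $(b_n)=(1,0,0,\ldots)$. The implication $(i)\Rightarrow(ii)$ follows from the criterion of Gantmacher--Krein. Assume $(ii)$. For $q>0$, the sequence $(P_{n+1}(q)/q)_{n\geqslant0}$ has nonnegative Hankel minors, and it tends termwise to $(a_{n+1})_{n\geqslant0}$ as $q\rightarrow0$. The same criterion now gives $(iii)$. \qed

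\medskip

Let $\cS$ be the set of exponential generating functions of Stieltjes moment sequences. Thus a series $A$ without constant term is admissible exactly when $A'\in\cS$.

\begin{lemma}\label{closure}
The set $\cS$ is a convex cone containing $1$. It is closed under coefficientwise limits, products, differentiation and the map $f\mapsto\exp\int_0^zf$.
\end{lemma}

\begin{proof}
The criterion by positive semidefinite matrices shows that $\cS$ is a closed convex cone. A product of series corresponds to the convolution of measures, and differentiation corresponds to multiplying the measure by $y$. The last assertion is Theorem~\ref{main}\,$(ii)$ with $q=1$.
\end{proof}

\begin{corollary}
If $P_n(q)=\sum_kp_{n,k}q^k$ and $\widetilde P_n(q)$ are coefficientwise Hankel-totally positive sequences of binomial type, then so is $\sum_kp_{n,k}\widetilde P_k(q)$.
\end{corollary}

\begin{proof}
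Let $A$ and $\widetilde A$ be the corresponding series, and let $\widetilde m$ be a measure for $\widetilde A'$. The new sequence corresponds to $\widetilde A(A(z))$, whose derivative is $A'(z)\int\ee^{yA(z)}\,\dd\widetilde m(y)$. Each $\ee^{yA}$ with $y\geqslant0$ lies in $\cS$. Positive semidefiniteness is preserved by integration, so the integral lies in $\cS$ too. Now apply Lemma~\ref{closure} and Theorem~\ref{main}.
\end{proof}

\section{Context-free grammars and Eulerian recurrences}\label{sec3}

\subsection{Proof of Theorem~\ref{grammar}}

Fix nonnegative values $\xi_1,\ldots,\xi_\ell$ of the letters, and set
\[
\Gen(f)=\sum_{n\geqslant0}(D_G^nf)(\xi_1,\ldots,\xi_\ell)\frac{z^n}{n!}.
\]
The map $\Gen$ is a ring homomorphism, and $\Gen(f)'=\Gen(D_Gf)$.

Assume $(i)$, and write $G(x_i)=x_ih_i$. Each $h_i$ has nonnegative coefficients. The series $U_i=\Gen(x_i)$ satisfy $U_i'=U_ih_i(U_1,\ldots,U_\ell)$, so
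\begin{equation}\label{fixed}
U_i=\xi_i\exp\int_0^zh_i(U_1,\ldots,U_\ell).
\end{equation}
Define
\[
U_i^{(0)}=\xi_i,\qquad U_i^{(k+1)}=\xi_i\exp\int_0^zh_i\bigl(U_1^{(k)},\ldots,U_\ell^{(k)}\bigr).
\]
By Lemma~\ref{closure} and induction, every $U_i^{(k)}$ lies in $\cS$. By~\eqref{fixed} and induction, $U_i^{(k)}\equiv U_i\pmod{z^{k+1}}$. Hence $U_i\in\cS$, and so $\Gen(f)=f(U_1,\ldots,U_\ell)\in\cS$. This proves $(ii)$.

Assume $(ii)$. The value of $w$ only scales the sequence in $(iii)$, so we may take $w=1$. Its exponential generating function is then
\[
\Gen(f_0)\exp\Bigl(\sum_{j=1}^sq_j\int_0^z\Gen(f_j)\Bigr).
\]
All the series $\Gen(f_j)$ lie in $\cS$, so Theorem~\ref{sheffer} gives $(iii)$.

Assume $(iii)$. Taking $w=1$, $f_0=x_i$ and $q_1=\cdots=q_s=0$, we see that $(D_G^nx_i)_{n\geqslant0}$ is a Stieltjes moment sequence at every nonnegative point. If $\xi_i=0$, then its measure has mass zero, so $G(x_i)$ vanishes at that point. Thus $G(x_i)$ vanishes on the face $x_i=0$ of the nonnegative orthant, and $x_i$ divides it. This proves $(i)$. \qed

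\medskip

In general the letters cannot be treated as variables in $(iii)$. For $G=\{u\rightarrow u^2,\ v\rightarrow v^2\}$ and $f=u+v$, we have
\[
f\,D_G^2f-(D_Gf)^2=u^4+2u^3v-2u^2v^2+2uv^3+v^4.
\]

\subsection{Proof of Theorem~\ref{thmGKP}}

Consider the grammar
\[
G'=\bigl\{u\rightarrow u(\alpha u+\alpha'v),\ v\rightarrow v\bigl((\alpha+\beta)u+(\alpha'+\beta')v\bigr),\ w\rightarrow w(q_1u+q_2v)\bigr\}.
\]
A direct computation gives
\[
D_{G'}(wu^{n-k}v^k)=wu^{n-k}v^k\bigl((\alpha n+\beta k+q_1)u+(\alpha'n+\beta'k+q_2)v\bigr).
\]
Here $\alpha n+\beta k+q_1=\alpha(n+1)+\beta k+\gamma$ and $\alpha'n+\beta'k+q_2=\alpha'(n+1)+\beta'(k+1)+\gamma'$. Comparing with~\eqref{GKP}, we get by induction
\[
D_{G'}^n(w)=w\sum_kT(n,k)u^{n-k}v^k.
\]
The rules for $u$ and $v$ have nonnegative coefficients and satisfy condition $(i)$ of Theorem~\ref{grammar}. Part $(iii)$ of that theorem, at $u=w=1$ and $v=x$, gives the first assertion.

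If $\alpha'=\beta'=0$, then $T(n,k)$ is $q_2^k$ times a polynomial in $q_1$. Hence $T_n(x)$ arises from $T_n(1)$ by replacing $q_2$ with $q_2x$. This substitution preserves nonnegativity of coefficients. \qed

\medskip

The case $\alpha'=\beta'=0$ consists of generalized Stirling numbers in the sense of Hsu--Shiue~\cite{HS98}. For $\alpha\geqslant0$, $\beta>0$, $q_1=0$ and $q_2=1$, the polynomials $T_n(x)$ are of binomial type with $\varphi(u)=(1+\beta u)^{1+\alpha/\beta}$. Proposition~\ref{PS} applies only if $\alpha/\beta$ is an integer, while Theorem~\ref{thmGKP} covers every ratio.

\subsection{The Gessel--Seo polynomials}

Let $R_0=1$ and
\[
R_n(q)=q\prod_{i=1}^{n-1}\bigl(q+i\kappa+(n-i)\lambda\bigr)\qquad(n\geqslant1).
\]
These polynomials enumerate rooted forests~\cite{GS06}, and they include the rising factorials and the Abel polynomials. Sokal~\cite{Sokal23} conjectured that they are coefficientwise Hankel-totally positive in $q,\kappa,\lambda$. We obtain the statement in $q$.

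\begin{corollary}
For all real $\kappa,\lambda\geqslant0$, the sequence $(R_n(q))_{n\geqslant0}$ is coefficientwise Hankel-totally positive in $q$.
\end{corollary}

\begin{proof}
By continuity we may assume that $\kappa\neq\lambda$. Define $A(z)$ by $A(0)=0$ and $\ee^{-\lambda A}-\ee^{-\kappa A}=(\kappa-\lambda)z$. Lagrange inversion, followed by the substitution $y=\ee^{(\kappa-\lambda)A}-1$, gives
\[
[z^n]\,\ee^{qA}=\frac qn(\kappa-\lambda)^{n-1}\binom{\frac{q+n\kappa}{\kappa-\lambda}-1}{n-1}=\frac{R_n(q)}{n!}.
\]
Put $u=A'=(\kappa-\lambda)/(\kappa\ee^{-\kappa A}-\lambda\ee^{-\lambda A})$. Differentiating, we find $u'=u^2(\kappa+\lambda+\kappa\lambda zu)$. With $v_1=1+\kappa zu$ and $v_2=1+\lambda zu$, this yields
\[
u'=u^2(\kappa+\lambda v_1),\qquad v_1'=\kappa uv_1v_2,\qquad v_2'=\lambda uv_1v_2,
\]
and all three series equal $1$ at $z=0$. The corresponding grammar satisfies condition $(i)$ of Theorem~\ref{grammar}. Hence $A'\in\cS$, and Theorem~\ref{main} applies.
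\end{proof}

\section{Stirling permutation codes and seventeen-variable polynomials}\label{sec4}

\subsection{Definitions and notation}

A {\it Stirling permutation} of order $n$ is an arrangement of $1,1,2,2,\ldots,n,n$ in which only letters larger than $i$ stand between the two copies of $i$~\cite{GS78}. By~\cite{MQYY23}, these permutations are in bijection with the {\it Stirling permutation codes} of length $n$. Such a code is a sequence $(c_1,\ldots,c_n)$ of distinct pairs with $c_1=(0,0)$ and $c_i\in[i-1]\times[3]$ for $i\geqslant2$. It describes an increasing ternary tree, where $c_i=(j,b)$ means that node $i$ occupies slot $b$ of node $j$.

Choose a weight $\omega_S$ for each $S\subseteq[3]$. The weight of a code is $\prod_{j=1}^n\omega_{S_j}$, where $S_j$ is the set of occupied slots of node $j$. Let $F_n$ be the total weight of the codes of length $n$, and put
\[
\delta=\omega_\emptyset,\qquad\delta_1=\sum_{|S|=1}\omega_S,\qquad\delta_2=\sum_{|S|=2}\omega_S,\qquad t=\omega_{[3]}.
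\]
The seventeen-variable polynomial of~\cite[Section~3]{MQYY24} is $F_n$ with each $\omega_S$ a monomial in those variables. Removing the root of the tree shows that $Y(z)=\sum_{n\geqslant1}F_nz^n/n!$ satisfies
\begin{equation}\label{ode}
Y'=\varphi(Y),\qquad Y(0)=0,\qquad\varphi(u)=\delta+\delta_1u+\delta_2u^2+tu^3.
\end{equation}

We also consider codes in which the pair $(0,0)$ may be repeated. They describe forests of increasing ternary trees. Let $\cF_n(q)$ be their total weight, with an extra factor $q$ for each occurrence of $(0,0)$. By the exponential formula,
\[
\sum_{n\geqslant0}\cF_n(q)\frac{z^n}{n!}=\ee^{qY(z)}.
\]

\subsection{Main results}

\begin{theorem}\label{seventeen}
Let $\delta,\delta_1,\delta_2,t$ be positive real numbers. The following are equivalent:
\begin{itemize}
\item[$(i)$] $(\cF_n(q))_{n\geqslant0}$ is coefficientwise Hankel-totally positive in $q$;
\item[$(ii)$] $(F_{n+1})_{n\geqslant0}$ is a Stieltjes moment sequence;
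\item[$(iii)$] the cubic $\varphi$ has a real zero which is at least $-\delta_2/(3t)$.
\end{itemize}
\end{theorem}

Proposition~\ref{PS} applies to a cubic only when all its zeros are real. Condition $(iii)$ holds in that case, since $-\delta_2/(3t)$ is the mean of the zeros, but it also holds for many cubics with nonreal zeros.

Let $N_n(p_1,p_2,p_3)$ be the {\it trivariate ascent-plateau polynomial} of~\cite{MQYY23}. It counts Stirling permutations by left ascent-plateaux, exterior up-down pairs and right plateau-descents. By~\cite{MQYY24}, it equals $F_n$ with
\[
\delta=p_1p_2p_3,\qquad\delta_1=p_1+p_2+p_3,\qquad\delta_2=3,\qquad t=1.
\]

\begin{corollary}\label{ascent}
Let $p_1,p_2,p_3>0$. Then $(N_{n+1}(p_1,p_2,p_3))_{n\geqslant0}$ is a Stieltjes moment sequence if and only if
\[
p_1+p_2+p_3\leqslant3\qquad\text{or}\qquad p_1p_2p_3+2\leqslant p_1+p_2+p_3.
\]
\end{corollary}

\subsection{Proof of Theorem~\ref{seventeen}}

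Conditions $(i)$ and $(ii)$ are equivalent by Theorem~\ref{main}. Let $-\rho$ be the largest real zero of $\varphi$. Then $\rho>0$, and $\varphi$ is positive on $(-\rho,\infty)$. Hence
\[
\varphi(u-\rho)=u(\theta_1+\theta_2u+tu^2),
\]
where $\theta_1=\varphi'(-\rho)\geqslant0$ and $\theta_2=\frac12\varphi''(-\rho)=\delta_2-3t\rho$. Condition $(iii)$ says that $\theta_2\geqslant0$.

Assume $(iii)$. By~\eqref{ode}, the series $Y+\rho$ equals $\Gen(u)$ for the grammar $\{u\rightarrow u(\theta_1+\theta_2u+tu^2)\}$ at the point $u=\rho$. Theorem~\ref{grammar} gives $Y+\rho\in\cS$. Hence $Y'\in\cS$, which is $(ii)$.

Assume $(ii)$, and write $F_{n+1}=\int y^n\,\dd m(y)$. The solution $Y$ of~\eqref{ode} is analytic near $0$. It continues analytically along the negative axis, and it maps $(-\infty,0]$ onto $(-\rho,0]$. By monotone convergence, $\int\ee^{\varepsilon y}\,\dd m(y)=Y'(\varepsilon)<\infty$ for some $\varepsilon>0$. So $\int\ee^{zy}\,\dd m(y)$ is analytic for $\operatorname{Re}z<\varepsilon$. It agrees with $Y'(z)$ near $0$, and therefore for all $z\leqslant0$. The Cauchy--Schwarz inequality and~\eqref{ode} now give
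\[
0\leqslant Y'Y'''-(Y'')^2=\varphi(Y)^3\varphi''(Y)\qquad(z\leqslant0).
\]
Thus $\varphi''\geqslant0$ on $(-\rho,0]$, and so $\theta_2\geqslant0$. \qed

\subsection{Proof of Corollary~\ref{ascent}}

Here $\varphi(u-1)=u^3+(\delta_1-3)u+\delta-\delta_1+2$. By Theorem~\ref{seventeen}, we must decide when this cubic has a zero $u\geqslant0$. If $\delta_1>3$, it is increasing, and the condition is $\delta+2\leqslant\delta_1$. If $\delta_1\leqslant3$, write $\delta_1=3(1-h^2)$ with $0\leqslant h<1$. The inequality of arithmetic and geometric means gives $\delta\leqslant(1-h^2)^3$, so
\[
\varphi(h-1)\leqslant-2h^3+3h^4-h^6=-h^3(1-h)^2(2+h)\leqslant0.
\]
Hence there is a zero $u\geqslant h$. \qed

\medskip

Two questions remain open. The first is the natural next case of the Salas--Sokal conjecture.

\begin{problem}
Is $(T_n(x))_{n\geqslant0}$ coefficientwise Hankel-totally positive in $x$ for all nonnegative real values of the six parameters in~\eqref{GKP}?
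\end{problem}

\begin{problem}
Give a combinatorial interpretation of the coefficients of the Hankel minors of $(\cF_n(q))_{n\geqslant0}$ in a case where $\varphi$ satisfies condition $(iii)$ of Theorem~\ref{seventeen} but has nonreal zeros.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Chen93}
W.Y.C. Chen, \emph{Context-free grammars, differential operators and formal power series}, Theoret. Comput. Sci. \textbf{117} (1993), 113--129.

\bibitem{CF22}
W.Y.C. Chen and A.M. Fu, \emph{A context-free grammar for the $e$-positivity of the trivariate second-order Eulerian polynomials}, Discrete Math. \textbf{345} (2022), 112661.

\bibitem{CWY11}
W.Y.C. Chen, L.X.W. Wang and A.L.B. Yang, \emph{Recurrence relations for strongly $q$-log-convex polynomials}, Canad. Math. Bull. \textbf{54} (2011), 217--229.

\bibitem{Dumont80}
D. Dumont, \emph{Une g\'en\'eralisation trivari\'ee sym\'etrique des nombres eul\'eriens}, J. Combin. Theory Ser. A \textbf{28} (1980), 307--320.

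\bibitem{GK37}
F. Gantmacher and M. Krein, \emph{Sur les matrices compl\`etement non n\'egatives et oscillatoires}, Compositio Math. \textbf{4} (1937), 445--476.

\bibitem{GS06}
I.M. Gessel and S. Seo, \emph{A refinement of Cayley's formula for trees}, Electron. J. Combin. \textbf{11}(2) (2006), R27.

\bibitem{GS78}
I. Gessel and R.P. Stanley, \emph{Stirling polynomials}, J. Combin. Theory Ser. A \textbf{24} (1978), 24--33.

\bibitem{GKP94}
R.L. Graham, D.E. Knuth and O. Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem{HS98}
L.C. Hsu and P.J.-S. Shiue, \emph{A unified approach to generalized Stirling numbers}, Adv. in Appl. Math. \textbf{20} (1998), 366--384.

\bibitem{KOR02}
W. K\"onig, N. O'Connell and S. Roch, \emph{Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles}, Electron. J. Probab. \textbf{7} (2002), no.~5.

\bibitem{LP18}
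G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge Univ. Press, 2018.

\bibitem{MQYY23}
S.-M. Ma, H. Qi, J. Yeh and Y.-N. Yeh, \emph{Stirling permutation codes}, J. Combin. Theory Ser. A \textbf{199} (2023), 105777.

\bibitem{MQYY24}
S.-M. Ma, H. Qi, J. Yeh and Y.-N. Yeh, \emph{Stirling permutation codes. II}, arXiv:2406.04211.

\bibitem{PS21}
M. P\'etr\'eolle and A.D. Sokal, \emph{Lattice paths and branched continued fractions II. Multivariate Lah polynomials and Lah symmetric functions}, European J. Combin. \textbf{92} (2021), 103235.

\bibitem{PSZ23}
M. P\'etr\'eolle, A.D. Sokal and B.-X. Zhu, \emph{Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity}, Mem. Amer. Math. Soc. \textbf{291} (2023), no.~1450.

\bibitem{SS21}
J. Salas and A.D. Sokal, \emph{The Graham--Knuth--Patashnik recurrence: symmetries and continued fractions}, Electron. J. Combin. \textbf{28}(2) (2021), P2.18.

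\bibitem{SSV12}
R.L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Sokal23}
A.D. Sokal, \emph{Total positivity of some polynomial matrices that enumerate labeled trees and forests I: forests of rooted labeled trees}, Monatsh. Math. \textbf{200} (2023), 389--452.

\bibitem{Steinberg64}
R. Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

\bibitem{WZ16}
Y. Wang and B.-X. Zhu, \emph{Log-convex and Stieltjes moment sequences}, Adv. in Appl. Math. \textbf{81} (2016), 115--127.

\bibitem{XZ26}
C. Xu and J. Zeng, \emph{The $(p,q)$-analogues of bi-Stirling Eulerian polynomials via continued fractions}, arXiv:2609.14386.

\bibitem{Zhu21}
B.-X. Zhu, \emph{Total positivity from the exponential Riordan arrays}, SIAM J. Discrete Math. \textbf{35} (2021), 2971--3003.

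\end{thebibliography}

\end{document}
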